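# Torsion in Khovanov homology up to four times the girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be the girth of the all-$A$ state graph of a link diagram. Lowrance and Sazdanović proved that, in the first $g$ homological degrees, Khovanov homology has only torsion of order two and odd Khovanov homology has no torsion. We extend both statements to the first $\max(2g-1,\,4g-11)$ degrees, by showing that both theories are supported on two diagonals there. For the support and for odd Khovanov homology, this range is optimal up to an additive constant.

## 1. Introduction

Let $D$ be a link diagram with $c_+$ positive and $c_-$ negative crossings. Its all-$A$ state graph $G$ has a vertex for each circle of the all-$A$ state and an edge for each crossing. The groups $Kh^{i,j}(D)$ and $Kh^{i,j}_{\rm odd}(D)$ vanish for $i<-c_-$. We call $h=i+c_-$ the *height*.

**Previous results.** Suppose that $G$ has girth $g\ge2$.

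- Lowrance and Sazdanović [LS, Theorems 1.1 and 1.2] proved that for $h\le g-1$, all torsion in $Kh$ has order two and $Kh_{\rm odd}$ is torsion-free. Their second theorem assumes that $G$ is planar, which always holds.
- Their proof for $Kh$ uses the comparison with chromatic homology [HPR]. The form of that comparison stated in [SS, §2.3] gives the range $h\le g$.
- For positive links, the torsion at height 2 is determined in [KMMS] for $Kh$ and in [Ma] for $Kh_{\rm odd}$.
- Chandler, Lowrance, Sazdanović and Summers [CLSS], building on Shumakovitch [Sh], gave a criterion for having only torsion of order two. It applies to a range of degrees already known to be supported on two diagonals.

To my knowledge, no general range beyond $h\le g$ was known.

**New results.** Put
$$N(g)=\max(2g-2,\ 4g-12).$$

**Theorem 1.** *Let $D$ be a connected diagram whose all-$A$ state graph has $n$ vertices and girth at least $g\ge 2$. Suppose $-c_-\le i\le -c_-+N(g)$. Then:*

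*(a) over every field, $Kh^{i,j}(D)$ and $Kh^{i,j}_{\rm odd}(D)$ vanish unless $j-2i=c_+-n+1\pm1$;*

*(b) all torsion in $Kh^{i,j}(D;\mathbb Z)$ has order two;*

*(c) $Kh_{\rm odd}^{i,j}(D;\mathbb Z)$ is torsion-free.*

Parts (b) and (c) extend to disconnected diagrams by the Künneth formula.

**Theorem 2.** *(i) For $g\ge3$, the closure of $\sigma_1^{-g}\sigma_2^{-g}\sigma_1^{-g}\sigma_2^{-g}$ has a state graph of girth $g$. For this diagram, conclusion (a) fails at height $4g-3$, and conclusion (c) fails at height $4g-3$ or $4g-2$.*

*(ii) There is a constant $\kappa$ such that, for all large $g$, conclusion (b) fails at a height at most $\kappa g$ for some diagram of girth at least $g$.*

So the optimal range in (a) and (c) is $4g-O(1)$. The optimal range in (b) is linear in $g$, but I do not determine its slope. Theorem 2 uses computer calculations from the literature. Theorem 1 uses none.

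**Method.** We use deletion and contraction in place of chromatic homology. Section 4 shows that a simple state graph with at most seven faces, counted block by block, has no off-diagonal homology. Eight faces require at least $4g$ edges, and Section 5 converts this edge count into a bound on degrees.

Tracking diagonals through the skein sequence is the method of Manolescu and Ozsváth [MO]. The all-$A$ ribbon graph is from [DFKLS], its relation to the diagonals is from [CKS], and its decomposition into plane pieces is studied in [Mo].

## 2. Four moves

Diagrams lie on $S^2$ and are connected unless stated otherwise. We identify the edges of $G$ with the traces of the crossings in the all-$A$ state. Each edge has two *ends* on the state circles. The ends of a loop divide its circle into two *arcs*.

Write $D-e$ and $D/e$ for the $A$- and $B$-smoothings of $D$ at $e$. The state graph of $D-e$ is $G-e$. If $e$ is not a loop, the state graph of $D/e$ is $G/e$.

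Let $\mathcal C(D)$ be the even or the odd Khovanov complex, and let $H(D)$ be its homology. In both theories, the generators are monomials in variables attached to the circles of a state. Consider a monomial of degree $r$ in a state with $h$ $B$-smoothings and $k$ circles. We give it the bidegree $(h,q)$, where
$$q=\tfrac12(n+h+k)-r .$$
The usual gradings are
$$i=h-c_-,\qquad j=2q-n+c_+-2c_-. \tag{1}$$
The two diagonals of Theorem 1(a) are $q=h$ and $q=h+1$.

**Lemma 2.1.** *The following hold in both theories, over $\mathbb Z$ and over every field.*

*(Skein) If $e$ is not a loop, there is a long exact sequence*
$$\cdots\to H^{h-1,q}(D-e)\to H^{h-1,q-1}(D/e)\to H^{h,q}(D)\to H^{h,q}(D-e)\to\cdots.$$

*(Bridge) If $e$ is a bridge, then $H^{h,q}(D)\cong H^{h,q}(D/e)$.*

*(R1) If an arc of a loop $\ell$ contains no ends, then $H^{h,q}(D)\cong H^{h-1,q-1}(D-\ell)$.*

*(R2) Suppose an arc of a loop $\ell$ contains exactly one end, belonging to an edge $e$ that is neither a loop nor a bridge. Then $H^{h,q}(D)\cong H^{h-1,q-1}((D-\ell)/e)$.*

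*Proof.* (Skein) is the usual skein sequence in our gradings; see [ORS] for the odd theory.

(Bridge) Here $D-e=D_1\sqcup D_2$. The complex $\mathcal C(D)$ is the cone of a map $\mathcal C(D-e)\to\mathcal C(D/e)$ that is a merge in every state. This map is surjective, so $H(D)$ is the homology of its kernel.

Let $x_1,x_2$ be the variables of the circles through the ends of $e$. The kernel is the image of right multiplication by $x_1-x_2$, which is a chain map. Hence the kernel is isomorphic to $\mathcal C(D-e)/(x_1-x_2)$ in the odd theory, and to $\mathcal C(D-e)/(x_1+x_2)$ in the even theory. In the even theory, the automorphism $1\otimes(-1)^q$ of $\mathcal C(D_1)\otimes\mathcal C(D_2)$ exchanges the ideals $(x_1\pm x_2)$.

In both cases the kernel is therefore isomorphic to $\mathcal C(D/e)$. There is no shift, since multiplication by a variable and the merge map each lower $q$ by one.

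(R1) and (R2). The arc and the trace of $\ell$ bound a disc that does not contain the rest of the circle. In (R2), the edge $e$ does not enter this disc, since it would then be a bridge. As $D$ is connected, the disc is empty in both cases.

In (R1), $\ell$ is thus a kink. Its oriented smoothing is the $B$-smoothing, so it is negative. Removing it lowers $c_-$ by one and preserves $n$.

In (R2), the disc is a bigon between the crossings $\ell$ and $e$. The bigon is non-alternating, because the two traces lie on opposite sides of the circle. A second Reidemeister move turns $D$ into $(D-\ell)/e$ and lowers each of $c_+,c_-,n$ by one.

Both shifts now follow from (1). ∎

**Lemma 2.2.** *$H^{h,q}(D)=0$ if $q<0$ or $q>h+1$.*

*Proof.* Since $r\le k\le n+h$, every generator has $q\ge0$. If $n=1$, every generator also has $q\le h+1$. If $n>1$, apply (Skein) or (Bridge) to a non-loop edge and induct on the number of edges. ∎

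Let $\theta(D)$ be the least $q$ such that $H^{h,q}(D;\mathbb F)\neq0$ for some $h>q$, some field $\mathbb F$, and one of the two theories. If there is no such $q$, put $\theta(D)=\infty$ and call $D$ *thin*. By Lemma 2.2, $\theta(D)\ge0$, and all homology at heights $h\le\theta(D)$ lies on the two diagonals. Our aim is to prove $\theta(D)\ge N(g)$.

Contracting a bridge preserves $\theta$, and the moves (R1) and (R2) do not affect thinness. If $e$ is neither a loop nor a bridge, then
$$\theta(D)\ge\min\{\theta(D-e),\ \theta(D/e)+1\}.\tag{2}$$

To *resolve* a non-loop edge $e$ is to replace $D$ by $D/e$ if $e$ is a bridge, and by the two diagrams $D-e$ and $D/e$ otherwise. To resolve a set of edges is to repeat this until all its surviving members are loops. If every resulting diagram is thin, then so is $D$.

## 3. The intersection form and the bound $2g-2$

Colour the complementary regions of the state circles alternately black and white. Orient each circle as part of the boundary of a black region. The resulting cyclic orders of ends make $G$ an oriented ribbon graph. Let $\langle\ ,\ \rangle$ be the mod 2 intersection form of its ribbon surface, defined on $H_1(G;\mathbb F_2)$. Call a subgraph *flat* if the form vanishes on it.

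Cycles have no repeated vertices. A *block* is a maximal 2-connected subgraph; loops and 2-cycles count as 2-connected, and bridges do not. Thus two edges lie in the same block exactly when they lie on a common cycle. We write $b(S)$ for the first Betti number of a subgraph $S$ and $|S|$ for its number of edges.

We use three facts.

1. Two edge-disjoint cycles with at most one common vertex have product 1 exactly when they have a common vertex and their ends alternate around it.

2. Deleting an edge restricts the form. Contracting a non-loop edge preserves the form, since the $B$-smoothing joins two circles compatibly with their orientations and leaves the ribbon surface unchanged. A loop produced by resolving represents a cycle of $G$ made of that edge and some contracted edges.

3. Each block lies in one region, so it has a colour. Each block is planar and flat, and blocks of the same colour are orthogonal.

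To see the third fact, note that a cycle visits a circle at most once, so it cannot use edges on both sides of that circle. The edges in one region form a ribbon graph in the sphere obtained by capping off the region. Finally, distinct regions of the same colour have no circle in common.

**Proposition 3.1.** *If $G$ is flat, then $D$ is thin. Otherwise $\theta(D)\ge m(D)-2$, where $m(D)$ is the least number of edges in a non-flat subgraph. In particular, if $G$ has girth at least $g$, then $\theta(D)\ge2g-2$.*

*Proof.* Suppose $G$ is flat, and resolve all edges. Each resulting graph has one vertex, and no two of its loops alternate. Remove the loops by (R1), innermost first. This leaves the crossingless circle, which is thin.

For the inequality, put $m=\infty$ for flat graphs and induct on $|G|$. If $G$ is non-flat and has only loops, then $m=2$ and $\theta\ge0$. Contracting a bridge changes neither $m$ nor $\theta$. For any other non-loop edge $e$, we have $m(D-e)\ge m(D)$ and $m(D/e)\ge m(D)-1$, so (2) applies.

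A non-flat subgraph contains two cycles with product 1. They lie in different blocks, so they are edge-disjoint. Hence $m(D)\ge 2g$. ∎

## 4. Simple graphs with at most seven faces

For a subgraph $S$ of $G$, put
$$f(S)=\sum_{U\text{ a block of }S}\bigl(b(U)+1\bigr).$$
This is the total number of faces when each block is drawn on its own sphere.

**Proposition 4.1.** *If $G$ is simple and $f(G)\le7$, then $D$ is thin.*

We need some terminology and three lemmas. A block with $b=1$ is a cycle. A block with $b=2$ is a *theta graph*, consisting of three paths, its *legs*, with the same two endpoints. We regard a cycle as having a single leg.

Let $T$ be a theta graph or a cycle of length at least 2. A *petal* is a cycle that meets the rest of $G$ in a single vertex, which lies on $T$. A petal may be a loop. Suppose $G$ consists of $T$ and pairwise orthogonal petals.

The two ends of a petal $P$ at its vertex on $T$ divide that circle into two arcs. Since $T$ has maximum degree at most 3, one of these arcs contains at most one end of $T$. There are two cases.

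- The arc contains no end of $T$. Then $P$ is orthogonal to $T$, and we call $P$ *idle*.
- The arc contains exactly one end of $T$, belonging to an edge $e$. Then a cycle $Z\subset T$ has $\langle P,Z\rangle=1$ exactly when $e\in Z$. We say that $P$ *cuts* the leg containing $e$.

Any other petal with one end in this arc has both ends there. That petal is idle in the first case. In the second case it is idle or cuts the same leg. Taking innermost arcs gives two rules.

**(P1)** If all idle petals are loops, they can all be removed by (R1).

**(P2)** Suppose there are no idle petals. If a leg is cut, then some petal cutting it has an arc containing one end of that leg and no other end.

**Lemma 4.2.** *Suppose a block $C$ of $G$ is a cycle of length $k\ge2$, and the edges outside $C$ form a flat subgraph $F$. Suppose some set $X$ of at most $k-1$ edges of $F$ meets every cycle of $F$ that is not orthogonal to $C$. Then $D$ is thin.*

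*Proof.* Resolve $F-X$ first. All loops produced are orthogonal to $C$. Then resolve $X$. Since $C$ is a block, it remains a cycle of length $k$. Each resulting graph consists of $C$ and pairwise orthogonal loops, at most $k-1$ of which are not idle.

Remove the idle loops by (P1). Remove the others one at a time by (P2) and (R2). Each such move shortens $C$ by one, so $C$ has length at least 2 whenever a move is needed. What remains is a single cycle, which is flat. ∎

**Lemma 4.3.** *Suppose $G$ has exactly three blocks $T,C_1,C_2$. Suppose $T$ is a theta graph or a cycle of length at least 2, and $C_1,C_2$ are orthogonal cycles of length greater than $b(T)$. Then $D$ is thin.*

*Proof.* Contract all bridges. Suppose first that one of the two cycles, say $C_1$, is orthogonal to $T$. Apply Lemma 4.2 to $C=C_2$, with $X$ the complement of a spanning tree in $T$.

Otherwise both cycles are non-idle petals. By (P2), one of them, say $C_1$, has an arc containing just one end, belonging to an edge $e$ of $T$. Resolve $C_1$. It either disappears or becomes a loop to which (R2) applies.

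We are left with $T\cup C_2$ or $(T/e)\cup C_2$. Both $T$ and $T/e$ are flat and have first Betti number $b(T)$, so Lemma 4.2 applies as before. ∎

**Lemma 4.4.** *Suppose $G$ consists of a simple theta graph $T$ and pairwise orthogonal loops, no two of which cut the same leg. Then $D$ is thin.*

*Proof.* Remove the idle loops. By (P2), each remaining loop $\ell$ has an arc containing just one end, belonging to an edge $e_\ell$ of $T$. These edges lie in different legs. They form a forest, because $T$ has no 2-cycle. So (R2) applies successively to all the pairs $(\ell,e_\ell)$. What remains is a contraction of $T$, which is flat. ∎

*Proof of Proposition 4.1.* Contract all bridges. This preserves simplicity and $f$. There are at most three blocks. If there is at most one, then $G$ is flat.

**Three blocks.** Their Betti numbers are $(1,1,1)$ or $(1,1,2)$. Two of them have the same colour and so are orthogonal. Call the third $T$.

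If $T$ is a theta graph, use Lemma 4.3. If $T$ is a cycle, use Lemma 4.2 with $C=T$ and with $X$ containing one edge from each other block. If one of those blocks is a theta graph, the functional $\langle\,\cdot\,,T\rangle$ vanishes on at least one of its three cycles, and we choose the edge outside that cycle. Then $|X|=2<|T|$, as required.

**Two blocks.** Call them $T$ and $U$, with $b(T)\le b(U)$, so that $b(T)+b(U)\le5$. They meet at a vertex $v$. Since $U-v$ is connected,
$$\deg_U(v)=b(U)+1-b(U-v).\tag{3}$$
The ends of $T$ divide the circle $v$ into two or three *gaps*. A cycle of $U$ is non-orthogonal to $T$ exactly when it passes through $v$ with its ends in different gaps.

*Case 1: $T$ is a cycle.* By (3), $\deg_U(v)\le5$, so one of the two gaps contains at most two ends of $U$. Apply Lemma 4.2, with $X$ the corresponding edges.

In the remaining cases $T$ is a theta graph, $b(U)\le3$, and $\deg_U(v)\le4$.

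*Case 2: every gap except one contains at most one end of $U$.* Let $X$ be the set of edges of $U$ at $v$ whose ends lie outside the exceptional gap. Then $|X|\le2$. Resolve $U-X$ and then $X$. Only edges of $X$ can become non-idle loops.

If two of them do, each represents a cycle passing from its own gap to the exceptional gap. These two pairs of gaps are separated by ends of different legs. So the two loops cut different legs, and Lemma 4.4 always applies.

*Case 3: two gaps each contain two ends of $U$.* This is the only remaining possibility. By (3), $U-v$ is a tree. The two gaps are separated by an end of an edge $e$ of $T$. Label the four edges of $U$ at $v$ so that
$$vx_2,\quad vx_1,\quad e,\quad vy_1,\quad vy_2$$
are consecutive around $v$. The vertices $x_1,x_2,y_1,y_2$ are distinct because $G$ is simple. They include all leaves of $U-v$.

Suppose first that neither $x_2$ nor $y_2$ is a leaf. Then $U-v$ is a path from $x_1$ to $y_1$. If $y_2$ preceded $x_2$ on this path, the cycles $vx_1\cdots y_2v$ and $vx_2\cdots y_1v$ would alternate at $v$. This is impossible because $U$ is flat. So $x_2$ precedes $y_2$.

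Any edge of the path between $x_2$ and $y_2$ then lies on every cycle of $U$ that is not orthogonal to $T$. Resolve $U$, leaving one such edge until last. At most one non-idle loop results, and Lemma 4.4 applies.

Otherwise we may assume, by symmetry, that $x_2$ is a leaf. Let $P$ be the path formed by the two edges of $U$ at $x_2$, and let $\ell=vx_1$. Resolve all edges of $U$ outside $P\cup\ell$. The loops produced are orthogonal to $T$.

Resolving $P\cup\ell$ would now give at most one non-idle loop, so that Lemma 4.4 applies, except in one situation. In that situation $P$ has become a 2-cycle, $\ell$ has become a loop, and both are non-idle petals at $v$.

Assume this situation, and remove the idle loops. The edges $vx_1,vx_2$ were never contracted, so the new ends of $P$ and $\ell$ at $v$ lie in the gap that contained $vy_1,vy_2$. Since $P$ and $\ell$ are orthogonal, the ends occur in the order $P,\ell,e,\ell,P$. Apply (R2) to $\ell$ and $e$, which leaves $(T/e)\cup P$.

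If $T/e$ is a theta graph, apply Lemma 4.2 with $C=P$ and with $X$ one edge of the leg cut by $P$. If not, then $e$ was an entire leg of $T$. The other two legs have length at least 2, so $T/e$ consists of two orthogonal cycles of length at least 2. Now apply Lemma 4.3, with $P$ in the role of $T$. ∎

## 5. The bound $4g-12$

The induction will stop at the graphs described in the next lemma.

**Lemma 5.1.** *Let $G$ be simple and bridgeless. Suppose every edge that belongs to a 2-edge cut lies in a triangle. If $G$ has at least two blocks and $f(G)\ge8$, then $|G|\le3f(G)-8$.*

*Proof.* We show that each block $U$ satisfies
$$|U|\le 3f(U)-d,\qquad\text{where } d=3,\,4,\,5\ \text{ for }\ b(U)=1,\ b(U)=2,\ b(U)\ge3. \tag{4}$$
This suffices. With three or more blocks, the values of $d$ sum to at least 9. With two blocks, the Betti numbers sum to at least 6, so the values of $d$ sum to at least 8.

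If $U$ is a cycle, it is a triangle and (4) holds. Suppose $b(U)\ge2$. The two edges of any 2-edge cut of $U$ lie in a common triangle, so they share a vertex. That vertex is not a cut vertex of $U$, so it has degree 2 in $U$. Also, no two vertices of degree 2 are adjacent, since their common neighbour would be a cut vertex.

Suppress the vertices of degree 2. This gives a loopless 3-edge-connected multigraph $K$ with $b(K)=b(U)$, in which each new edge is parallel to an old one. Therefore $|U|=|K|+t(K)$, where
$$t(K)=|K|-\#\{\text{pairs of adjacent vertices of }K\}.$$

Put $\epsilon(K)=|K|+t(K)-3b(K)$. We claim that $\epsilon(K)\le-2$ for every loopless 3-edge-connected multigraph on $\nu\ge2$ vertices, except that $\epsilon=-1$ for the triple edge. This claim gives (4), and we prove it by induction on $\nu$.

If $\nu=2$ and there are $\mu\ge3$ edges, then $\epsilon=2-\mu$. If $t(K)=0$, then $2|K|\ge3\nu$ gives $\epsilon\le-3$.

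Otherwise choose two vertices joined by exactly $\mu\ge2$ edges. Delete those edges and identify the two vertices. This gives a loopless 3-edge-connected multigraph $K'$, with
$$|K|=|K'|+\mu,\qquad b(K)=b(K')+\mu-1,\qquad t(K)\le t(K')+\mu-1.$$
Hence $\epsilon(K)\le\epsilon(K')+2-\mu$.

The claim follows unless $K'$ is the triple edge, $\mu=2$, and the inequality for $t$ is an equality. In that case the third vertex of $K$ is adjacent to only one of the two chosen vertices. The other chosen vertex then has degree 2, which is impossible. ∎

**Proposition 5.2.** *If $G$ has girth at least $g\ge6$, then $\theta(D)\ge4g-12$.*

*Proof.* Fix $g\ge6$. For any graph $G$, define
$$\Delta(G)=\max_{S\subseteq G}\Bigl(\frac g2f(S)-|S|\Bigr).$$
Suppose $G$ is a state graph of girth at least $g$. Each block $U$ of each subgraph is planar, with $f(U)$ faces bounded by cycles. So $2|U|\ge gf(U)$, and hence $\Delta(G)\le0$. It therefore suffices to prove
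$$\theta(D)+\Delta(G)\ge4g-12\qquad\text{whenever $G$ is simple.}\tag{5}$$

We induct on $|G|$. Deleting an edge or contracting a bridge does not increase $\Delta$. In particular, we may assume that $G$ is bridgeless.

Suppose $\{e,e'\}$ is a 2-edge cut and $e$ lies in no triangle. Then $G/e$ is simple. Given a subgraph $S'$ of $G/e$, put $S=S'\cup e\subseteq G$. Every cycle of $S$ contains both or neither of $e,e'$. So contracting $e$ gives a bijection from the cycles of $S$ to the cycles of $S'$. It also gives a bijection of blocks that preserves their Betti numbers.

Thus $f(S)=f(S')$ and $|S|=|S'|+1$, which shows $\Delta(G/e)\le\Delta(G)+1$. By (2) and induction,
$$\theta(D)\ge\min\{4g-12-\Delta(G-e),\ \ 4g-11-\Delta(G/e)\}\ge4g-12-\Delta(G).$$

It remains to treat the case in which every edge of every 2-edge cut lies in a triangle. If $G$ has at most one block, or if $f(G)\le7$, then $D$ is thin by Propositions 3.1 and 4.1. Otherwise Lemma 5.1 gives
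$$\Delta(G)\ge\frac g2f(G)-|G|\ge\Bigl(\frac g2-3\Bigr)f(G)+8\ge4g-16 .$$
Since $G$ is simple, Proposition 3.1 gives $\theta(D)\ge4$. This proves (5). ∎

## 6. Proof of Theorem 1

**(a)** We have $N(g)=2g-2$ for $g\le5$. So Propositions 3.1 and 5.2 give $\theta(D)\ge N(g)$ for all $g\ge2$. Now apply Lemma 2.2 and (1).

**(b)** We use the following result.

> **[CLSS, Theorem 4.7].** Suppose that for $i_1\le i\le i_2$ and every prime $p$, $Kh^{i,j}(L;\mathbb F_p)$ is supported on $2i-j=s\pm1$. Suppose that $Kh^{i_1,*}(L;\mathbb Z)$ is torsion-free, and that $\dim Kh^{i_1,*}(L;\mathbb Q)=\dim Kh^{i_1,*}(L;\mathbb F_p)$ for all odd primes $p$. Suppose also that $Kh^{i_1-1,j}(L;\mathbb Z)=0$ for $j\le2i_1-s-3$. Then all torsion in degrees $i_1\le i\le i_2$ has order two.

Take $i_1=-c_--1$ and $i_2=-c_-+N(g)$. The first hypothesis is part (a). The others hold because the complex vanishes in degrees $i\le i_1$.

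**(c)** By [ORS, Proposition 1.7], odd homology is the sum of two copies of reduced odd homology $\widetilde H$. We grade the latter so that
$$H^{h,q}\cong\widetilde H^{h,q}\oplus\widetilde H^{h,q-1}.$$
By (a), for $h\le N(g)$ the group $\widetilde H^{h,q}(D;\mathbb F_p)$ vanishes unless $q=h$.

Suppose $\widetilde H^{h,q}(D;\mathbb Z)$ had $p$-torsion for some $h\le N(g)$. By the universal coefficient theorem, both $\widetilde H^{h,q}(D;\mathbb F_p)$ and $\widetilde H^{h-1,q}(D;\mathbb F_p)$ would be nonzero. This would force both $q=h$ and $q=h-1$. ∎

## 7. Proof of Theorem 2

**(i)** For positive integers $\mathbf k=(k_1,k_2,k_3,k_4)$ with sum $s$, let $D(\mathbf k)$ be the closure of
$$\sigma_1^{-k_1}\sigma_2^{-k_2}\sigma_1^{-k_3}\sigma_2^{-k_4}.$$
Its state graph consists of four cycles, of lengths $k_1,\dots,k_4$, with one common vertex. The first and third cycles are orthogonal, as are the second and fourth. Consider the off-diagonal group
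$$W(\mathbf k)=H^{s-3,\,s-4}(D(\mathbf k)),$$
which lies in homological degree $i=-3$. We use two published computations.

- $D(3,3,3,3)$ is the mirror of $12n_{888}$. It has $Kh^{-3,-17}\cong\mathbb Z$ [LS, Figure 4]. By (1), $W(3,3,3,3)\ne0$ over $\mathbb F_2$, where the even and odd theories agree.
- $D(3,1,3,1)$ is the mirror of $T(3,4)=8_{19}$. The rational odd homology of $T(3,4)$ lies in degrees $0,2,5$ [ORS, §5]. By mirror duality [PL], $W(3,1,3,1)=0$ in the odd theory over $\mathbb Q$.

Let $e$ be an edge on a cycle of length $k_r\ge2$. Then $D(\mathbf k)/e=D(\mathbf k')$, where $\mathbf k'$ is obtained by lowering $k_r$ by one. Contracting the bridges of $D(\mathbf k)-e$ gives a diagram $Q$ with $s-k_r$ crossings, whose graph consists of the other three cycles. The skein sequence reads
$$H^{s-4,s-4}(Q)\to W(\mathbf k')\xrightarrow{\ \alpha\ } W(\mathbf k)\to H^{s-3,s-4}(Q).$$
We make three observations, with field coefficients.

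1. If the other three lengths are at least 2, then $Q$ is thin by Lemma 4.3. So $\alpha$ is onto.

2. If moreover $k_r\ge4$, then $\alpha$ is an isomorphism. Indeed, the all-$B$ state of $Q$ has two circles. Changing one smoothing on the cycle opposite the deleted one gives three circles. So some edge map into the all-$B$ state is a merge, and is therefore onto. Hence $Q$ has no homology at heights $\ge s-k_r$.

3. The map $W(3,1,3,1)\to W(3,2,3,1)$ is also onto. Here $Q$ is a $(3,3,-1)$ pretzel diagram of a trefoil. Its two 3-crossing twist regions have antiparallel strands and positive crossings, so $c_-(Q)\le1$. Its homology therefore lies at heights at most 4, whereas $s-3=6$.

Let $g\ge3$. By observation 2, $W(g,g,g,g)\cong W(3,3,3,3)\neq0$ over $\mathbb F_2$. So (a) fails at height $4g-3$.

By observations 1 and 3, there are surjections
$$W(3,1,3,1)\to W(3,2,3,1)\to W(3,2,3,2)\to\cdots\to W(g,g,g,g).$$
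So $W(g,g,g,g)=0$ in the odd theory over $\mathbb Q$, although it is nonzero over $\mathbb F_2$. By the universal coefficient theorem, the integral odd homology has 2-torsion at height $4g-3$ or $4g-2$.

**(ii)** The stable Khovanov homology of $T(4,\infty)$ has an element of order four [K], say in degree $i_0$.

Islambouli and Willis [IW, Theorem 1.1] proved the following. Take an infinite positive braid word in which every generator occurs infinitely often. Then the complexes of its initial segments stabilize, degree by degree, to the complex of the infinite torus braid.

Put $g_0=i_0+1$. It follows that for some $M$, the closure of $(\sigma_1^{g_0}\sigma_2^{g_0}\sigma_3^{g_0})^M$ has an element of order four in $Kh^{i_0}$.

Raising one exponent from $k$ to $k+1$ does not change the homology at heights below $k$, apart from a quantum shift. Indeed, the $B$-smoothing of the new crossing admits $k$ successive (R1) moves. So it has no homology at heights below $k$, and the skein sequence gives the assertion.

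Hence, for every $g\ge g_0$, the homology of the closure of $(\sigma_1^{g}\sigma_2^{g}\sigma_3^{g})^M$ has an element of order four. By duality, so does the homology of its mirror. The mirror diagram has $3Mg$ crossings, so this element lies at height at most $3Mg$. Its state graph is obtained by subdividing each edge of a fixed graph into $g$ edges, so its girth is at least $g$. Take $\kappa=3M$. ∎
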